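\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tH}{\widetilde H}
\newcommand{\tQ}{\widetilde Q}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dist}{dist}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
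\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{nb}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Bloch oscillations of magnetic solitons]{Bloch oscillations of magnetic solitons for the Landau-Lifshitz equation in a weak field gradient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study an easy-axis ferromagnetic wire, governed by the undamped Landau-Lifshitz equation, in an applied field with a small constant gradient $\e$. Kosevich, Gann, Zhukov and Voronov predicted in 1998 that a soliton under this constant force oscillates, although the model contains no lattice.

We begin with a sharp lower bound for the energy at given magnon number $N$ and momentum. Near the solitons, its deficit is comparable to the squared $H^1$ distance to them.

We then prove the prediction, for solitons of any size. The centre follows a sinusoid of period $4\pi/(\e N)$ and amplitude $4/(\e N\sinh(N/2))$. For data within $O(\e)$ of a soliton, this description holds for a number of periods which grows like a power of $1/\e$, with an error $O(\e(1+\e t))$ in $H^1$. This error is optimal.
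\end{abstract}

\maketitle

\section{Introduction}

\subsection{An easy-axis ferromagnet in a field gradient}

Let $(e_1,e_2,e_3)$ be the canonical basis of $\R^3$. We work with magnetisations in
\[ \cH=\{m:\R\to\Sp^2 \,:\, m-e_3\in H^1(\R,\R^3)\}. \]
With $n:=1-m_3=\frac12|m-e_3|^2$, their \emph{energy} and \emph{magnon number} are
\[ E(m)=\frac12\int |m_x|^2+1-m_3^2\,dx,\qquad N(m)=\int n\,dx. \]
In the applied field $-\e x\,e_3$, the Landau-Lifshitz equation reads
\begin{equation}\label{LL}\tag{LL}
m_t=m\wedge\big(m_{xx}+(m_3-\e x)e_3\big).
\end{equation}
Both $E$ and $N$ are invariant under translations and under the rotations $R_\theta$ of angle $\theta$ about $e_3$.

The \emph{momentum} is the area enclosed by the loop $m$, so it is only defined modulo $4\pi$ (see \cite{Hal}). To be precise, consider the Hopf map $z\in\Sp^3\subset\C^2\mapsto m\in\Sp^2$ given by
\begin{equation}\label{hopf}
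m_1+im_2=2\bar z_1z_2,\qquad m_3=|z_1|^2-|z_2|^2.
\end{equation}
Every $m\in\cH$ has a unique lift $z:\R\to\Sp^3$ with $\bar z_1\partial_xz_1+\bar z_2\partial_xz_2=0$ and $z(-\infty)=(1,0)$ (see Section~\ref{sec:lift}). We define $P(m)\in\R/4\pi\Z$ by
\[ z(+\infty)=(e^{-iP(m)/2},0). \]
When $m$ avoids $-e_3$, this is the usual quantity $\int(m_1\partial_xm_2-m_2\partial_xm_1)/(1+m_3)\,dx$.

\subsection{Description of the solitons}

For $N>0$ and $P\in\R$, set
\begin{equation}\label{zeta}
\eta=\frac{\cosh(N/2)-\cos(P/2)}{\sinh(N/2)}>0,\qquad \xi=\frac{\sin(P/2)}{\sinh(N/2)},\qquad \zeta=\eta+i\xi.
\end{equation}
The soliton $S=S_{N,P}\in\cH$ is given in stereographic coordinates by
\begin{equation}\label{soliton}
\frac{S_1+iS_2}{1+S_3}=\Big(\frac{\eta\sinh(N/2)}2\Big)^{1/2}\frac{e^{i\xi x}}{\cosh(\eta x-iP/4)}.
\end{equation}
It has magnon number $N$, momentum $P$ and energy $4\eta$. It passes through $-e_3$ exactly when $P\in2\pi+4\pi\Z$. For $\e=0$ it travels at speed $2\xi=\partial_P(4\eta)$ while precessing about $e_3$; see \cite{KIK} and \cite[Appendix A]{dLG}. The orbit
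\[ \cO_{N,P}=\{R_\theta S_{N,P}(\cdot-X):\theta,X\in\R\} \]
depends only on $P$ modulo $4\pi$, and we call all its elements solitons. For $m\in\cH$ with $m\not\equiv e_3$, define the \emph{deficit}
\[ D(m)=E(m)-4\,\frac{\cosh(N(m)/2)-\cos(P(m)/2)}{\sinh(N(m)/2)}. \]

\begin{thm}[Variational characterisation of the solitons]\label{th:static}
We have $D(m)\ge0$, with equality exactly for the solitons. Moreover, for every compact interval $I\subset(0,\infty)$ there are $c_0,C>0$ such that every $m\in\cH$ with $N(m)\in I$ satisfies
\begin{equation}\label{stab}
\dist_{H^1}(m,\cO_{N(m),P(m)})^2\le C\,D(m),
\end{equation}
and
\begin{equation}\label{upper}
D(m)\le C\|m-S\|_{H^1}^2\quad\text{for every soliton $S$ with }\|m-S\|_{H^1}\le c_0.
\end{equation}
\end{thm}

\subsection{Bloch oscillations under the Landau-Lifshitz flow}

Let $\cS$ be the Schwartz class. Every $m_0\in\cH$ with $m_0-e_3\in\cS$ generates a unique global solution of \eqref{LL} in this class (Theorem~\ref{th:cauchy}). Along it, $N$ is constant and $\dot P=\e N$. If the solution remains a soliton, its speed $2\xi$ is therefore periodic in time. This is the prediction of \cite{KGZV}, and our main result establishes it.

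\begin{thm}[Bloch oscillations]\label{th:main}
For every compact interval $I\subset(0,\infty)$ there are $c_0,C>0$ with the following property. Let $0<\e\le c_0$, and let $m$ be the solution of \eqref{LL} with initial value $m_0\in\cH$, where $m_0-e_3\in\cS$ and $N:=N(m_0)\in I$. Set
\[ \delta=D(m_0)^{1/2},\qquad P(t)=P(m_0)+\e Nt,\qquad X_*(t)=\frac{4\big(\cos\frac{P(0)}2-\cos\frac{P(t)}2\big)}{\e N\sinh(N/2)}. \]
There are $C^1$ functions $X,\theta$ such that
\begin{align}
\|m(t)-R_{\theta(t)}S_{N,P(t)}(\cdot-X(t))\|_{H^1}&\le C\,\mathfrak e(t),\label{main1}\\
|X(t)-X(0)-X_*(t)|&\le C\,\e^{-1}(1+\e t)\,\mathfrak e(t)^2,\label{main2}
\end{align}
in each of the following two cases:
\begin{enumerate}
\item[(i)] $\mathfrak e(t)=(\delta+\e)e^{C\e t}$, for all $t\ge0$ such that $\mathfrak e(t)\le c_0$;
\item[(ii)] $\delta\le\e^{14/15}$ and $\mathfrak e(t)=(\delta+\e)(1+\e t)$, for $0\le\e t\le c_0\e^{-1/30}$.
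\end{enumerate}
The bound \eqref{main1} in case \textup{(ii)} is optimal:
\begin{enumerate}
\item[(iii)] if $m_0$ is a soliton and $C\le\e t\le c_0\e^{-1/30}$, then the $H^1$ distance from $m(t)$ to the set of all solitons is at least $c_0\e^2t$.
\end{enumerate}
\end{thm}

\begin{nb}
By \eqref{upper}, $\delta$ is controlled by the $H^1$ distance from $m_0$ to the solitons, and no stronger norm of $m_0$ enters the constants. If this distance is $O(\e)$, the centre performs oscillations whose amplitude is of order $1/\e$, and it follows the sinusoid $X_*$ up to an error $O(\e(1+\e t)^3)$. Case (i) covers perturbations whose size does not depend on $\e$.
\end{nb}

\subsection{Comments}

The oscillations were derived by Kosevich, Gann, Zhukov and Voronov \cite{KGZV} in the adiabatic approximation, in which one \emph{assumes} that the solution stays on the soliton family; see also the review \cite{Kos}. The same equation describes the spin dynamics of a weakly immiscible Bose mixture \cite{BRFRP}, where the effect was observed by Rabec et al.\ \cite{Rab}. A related phenomenon for mobile impurities was proposed in \cite{GK}. The recent treatments of these problems, by generalised hydrodynamics \cite{Sco} or by perturbation of scattering data \cite{Mik}, are formal. To our knowledge, the adiabatic approximation for \eqref{LL} had not been justified, even over one period.

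Rigorous results on solitons in weak external fields are available for the nonlinear Schr\"odinger and Korteweg-de Vries equations \cite{FGJS,HZ,Hol}. They rest on a Gronwall inequality for a modulated energy and reach at most the Ehrenfest time $\e^{-1}\log\e^{-1}$, as does case (i). Longer times were reached in \cite{JFGS} for confining potentials. Our potential does not confine. The radiation is accelerated indefinitely, and (iii) shows that its energy really grows.

\bigskip

Our proof has two parts. The first is an exact identity $D=2\|r\|_{L^2}^2$, in which $r$ is a difference of two functions solving almost the same \emph{scalar, self-adjoint} Schr\"odinger equation. This removes both the quasilinear character of \eqref{LL} and the singularity of the momentum at $-e_3$, a point which the soliton crosses once per period. The second part gives (ii) and (iii). We show that a negative Sobolev norm of $r$, which measures the number of radiated magnons, is an adiabatic invariant. Its time derivative only contains terms that are small on average because of dispersion.

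Several ingredients are known. The function $q$ of Section~\ref{sec:lift} is a form of the gauge equivalence of Nakamura and Sasada \cite{NS} with the cubic Schr\"odinger equation; the same Bogomolny expression is used in \cite{GKT} for equivariant Schr\"odinger maps. For $\e=0$, the linear Schr\"odinger equation satisfied by a component of the Jost solution is familiar from reductions of the KP hierarchy \cite{KSS}. For rapidly decaying maps, the inequality $D\ge0$ can also be read from the trace formulae of inverse scattering. We modulate by translations and rotations and use the kernel and spectral gap of a P\"oschl-Teller operator, as C\^ote and Ignat \cite{CI} do for damped domain walls in a uniform field. We subtract a corrector of size $\e$, in the manner of \cite{HZ}.

We have not optimised the exponent $1/30$, and we do not determine the true lifetime of the oscillations.

\bigskip

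Section~\ref{sec:static} contains the identity for $D$ and the proof of Theorem~\ref{th:static}. In Section~\ref{sec:dyn} we derive the evolution equations, modulate, construct the adiabatic invariant and prove Theorem~\ref{th:main}. The two appendices deal with the P\"oschl-Teller operator and with the Cauchy problem.

Throughout, $\la u,v\ra=\int u\bar v$, $\|\cdot\|$ is the $L^2$ norm and $\|\cdot\|_p$ is the $L^p$ norm. Implicit constants depend only on $I$. For $N\in I$, both $\zeta$ and $1/\eta$ are bounded uniformly in $P$.

\section{Solitons. Proof of Theorem \ref{th:static}}\label{sec:static}

\subsection{An identity for the deficit}\label{sec:lift}

For $z\in\Sp^3$ let $z^\perp=(-\bar z_2,\bar z_1)$. A map $m\in\cH$ has a horizontal lift, unique up to a constant phase; this means that $z_x=\kappa z^\perp$ for a complex function $\kappa$. Setting $s=z_1z_2$, we get from \eqref{hopf}
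\begin{equation}\label{kin}
\begin{gathered}
|m_x|=2|\kappa|,\qquad n=2|z_2|^2,\qquad 1-m_3^2=4|s|^2,\\
s_x=m_3\kappa,\qquad n_x=4\Re(\kappa\bar s).
\end{gathered}
\end{equation}
Thus $z_2\in H^1$ and $\partial_xz_1=-\kappa\bar z_2\in L^1$. So $z$ has limits at $\pm\infty$, and we fix the phase by $z(-\infty)=(1,0)$. Define
\[ q=\kappa+s,\qquad \lambda(x)=\frac12\int_{-\infty}^xn,\qquad b=e^{-\lambda}\bar z_1,\qquad f=e^{-\lambda}z_2,\qquad a=e^{-(N+iP)/2}. \]
Substituting $\kappa=q-z_1z_2$ in $z_x=\kappa z^\perp$ gives the Zakharov-Shabat system
\begin{equation}\label{ZS}
b_x=-\bar qf,\qquad f_x=qb-f,\qquad b(-\infty)=1,\qquad b(+\infty)=\bar a,
\end{equation}
and $|b|^2+|f|^2=e^{-2\lambda}\in[e^{-N},1]$. The computation can be reversed. If $q\in L^2$, $f\in H^1$ and $b$ satisfy \eqref{ZS} with $a\neq0$, then $(\bar b,f)/(|b|^2+|f|^2)^{1/2}$ is the lift of a map in $\cH$ to which these $q,b,f,a$ are associated. The rotation $R_\theta$ multiplies $q$ and $f$ by $e^{i\theta}$ and leaves $b$ unchanged.

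In terms of $a$, the definition \eqref{zeta} reads
\begin{equation}\label{zeta2}
\begin{gathered}
1+\zeta=\frac{2(1-a)}{1-|a|^2},\qquad \eta=\frac{|1-a|^2}{1-|a|^2},\qquad 1-\bar\zeta=\bar a(1+\zeta),\\
\zeta-\zeta_*=-\frac{2a}{1-|a|^2},\qquad\text{where }\zeta_*:=\coth\frac N2.
\end{gathered}
\end{equation}

\begin{lem}\label{lem:id}
Let $Q=(1+\zeta)f$ and $r=q-Q$. Then
\[ \la r,f\ra=0,\qquad \|Q\|^2=2\eta,\qquad E(m)=2\|q\|^2,\qquad D(m)=2\|r\|^2. \]
\end{lem}

\begin{proof}
By \eqref{kin}, $\frac12(|m_x|^2+1-m_3^2)=2|q|^2-n_x$, so that $E=2\|q\|^2$. By \eqref{ZS}, we have $\bar b_x=-q\bar f$ and $(|b|^2+|f|^2)_x=-2|f|^2$. Hence $\la q,f\ra=1-a$ and $2\|f\|^2=1-|a|^2$. By \eqref{zeta2}, $Q$ is then the orthogonal projection of $q$ on $\C f$, and $\|Q\|^2=2\eta$. Finally $E=4\eta+2\|r\|^2$ by Pythagoras' theorem.
\end{proof}

\subsection{Approximation by a soliton}

We use the following functions of a variable $y$:
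\[ \f=\eta\sech(\eta y),\qquad T=\tanh(\eta y),\qquad k=1+i\xi-\eta T. \]
Since $k_y=-\f^2$ and $\f_y=-\eta T\f$, the triple
\begin{equation}\label{triple}
q_0=e^{i\xi y}\f,\qquad f_0=\frac{q_0}{1+\zeta},\qquad b_0=\frac k{1+\zeta}
\end{equation}
solves \eqref{ZS}. It defines a map with magnon number $N$, momentum $P$ and $r=0$. By \eqref{zeta2},
\[ \bar b_0\cosh(\eta y)=\tfrac12(ae^{\eta y}+e^{-\eta y})=e^{-(N+iP)/4}\cosh\big(\eta y-\tfrac{N+iP}4\big) \]
and $|1+\zeta|^2=4\eta/(1-e^{-N})$. The stereographic coordinate of this map is $f_0/\bar b_0$. Comparing with \eqref{soliton}, the map is $S_{N,P}(\cdot-N/(4\eta))$, up to a rotation which depends smoothly on $P$.

Let $B=\partial_y+\eta T$. Then $B\f=0$ and
\begin{equation}\label{Binv}
u(y)=u(0)\sech(\eta y)+\int_0^y\frac{\cosh(\eta y')}{\cosh(\eta y)}\,Bu(y')\,dy'.
\end{equation}
The kernel is at most $2e^{-\eta|y-y'|}$, so the integral operator is bounded on every $L^p$.

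Given $x_0,\gamma\in\R$, we put $y=x-x_0$ and
\begin{equation}\label{frame}
\tilde u(y)=e^{-i(\xi y+\gamma)}u(x_0+y),\qquad \Delta(y)=(1+\zeta)b(x_0+y)-k(y).
\end{equation}
The second equation in \eqref{ZS} becomes
\begin{equation}\label{BQ}
B(\tQ-\f)=k\tilde r+\Delta(\tQ+\tilde r).
\end{equation}

\begin{lem}\label{lem:approx}
If $N(m)\in I$, then $x_0$ and $\gamma$ can be chosen so that
\begin{equation}\label{approx}
\|\tQ-\f\|_{H^1}+\|\Delta\|_\infty\lesssim\|r\|.
\end{equation}
Whenever \eqref{approx} holds, $\|m-R_\theta S_{N,P}(\cdot-X)\|_{H^1}\lesssim\|r\|$, where $X=x_0+N/(4\eta)$ and $\theta-\gamma$ is a smooth function of $(N,P)$.
\end{lem}

\begin{proof}
\emph{Step 1. Bound on $\Delta$.} Let
\[ \vartheta(x)=-\eta+\int_{-\infty}^x|Q|^2,\qquad \mu(x)=\int_{-\infty}^x\bar rQ. \]
Then $\vartheta$ increases from $-\eta$ to $\eta$, and $\|\mu\|_\infty\lesssim\|r\|$. By \eqref{ZS},
\[ (1+\zeta)b=1+i\xi-\vartheta-\mu,\qquad Q_x-i\xi Q+\vartheta Q=(1+\zeta)br-\mu Q. \]
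The last right-hand side is $O(\|r\|)$ in $L^2$. Hence $(|Q|^2+\vartheta^2)_x=2\Re\big(\bar Q(Q_x+\vartheta Q)\big)$ is $O(\|r\|)$ in $L^1$, and
\begin{equation}\label{ricc}
\vartheta_x=|Q|^2=\eta^2-\vartheta^2+O(\|r\|)\quad\text{uniformly on }\R.
\end{equation}
Choose $x_0$ with $\vartheta(x_0)=0$. The function $u=\vartheta(x_0+\cdot)-\eta T$ vanishes at $0$ and satisfies $u_y+(\vartheta+\eta T)u=O(\|r\|)$. Since $\vartheta(x_0+y)$ has the sign of $y$, the Duhamel kernel of this equation is bounded by the one in \eqref{Binv}. Thus $\|u\|_\infty\lesssim\|r\|$, and the same holds for $\Delta=-u-\mu$.

\step{Step 2. Bound on $\tQ-\f$.} Choose $\gamma$ so that $\tQ(0)\ge0$. By \eqref{ricc}, $|\tQ(0)-\f(0)|\lesssim\|r\|$. The right-hand side of \eqref{BQ} equals $(1+\zeta)b\tilde r+\Delta\tQ$, which is $O(\|r\|)$ in $L^2$. So \eqref{Binv} gives \eqref{approx}.

\step{Step 3. Return to $m$.} After a translation and a rotation, we may assume $x_0=\gamma=0$. Then \eqref{approx} gives
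\[ \|f-f_0\|_{H^1}+\|b-b_0\|_\infty+\|q-q_0\|\lesssim\|r\|. \]
Since $b_x=-\bar qf$ and $|f|\le1$, we also get $\|(b-b_0)_x\|\lesssim\|r\|$. Now $m-e_3$ is a smooth function of $(b,f)$ on $\{e^{-N}\le|b|^2+|f|^2\le1\}$, which vanishes for $f=0$. The $H^1$ bound follows from the chain rule.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:static}]
Lemmas~\ref{lem:id} and~\ref{lem:approx} give $D\ge0$, the case of equality and \eqref{stab}. It remains to prove \eqref{upper}.

Let $\delta=\|m-S\|_{H^1}$ be small. As $2N(m)=\|m-e_3\|^2$, the number $N(S)$ lies in a fixed compact subset of $(0,\infty)$. Let $z^S$ be the lift of $S$. The orthogonal projection $zz^*$ of $\C^2$ on the fibre over $m$ is an affine function of $m$. Applying it to $z^S$ and normalising, we obtain a lift $z^S+u$ of $m$ with $\|u\|_{H^1}\lesssim\delta$. The horizontal lift is $z=e^{i\psi}(z^S+u)$, where $\psi(-\infty)=0$ and
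\[ \psi_x=-\Im\big((z^S+u)^*(z^S+u)_x\big)=-\Im\big(((z^S)^*u)_x-(z^S_x)^*u+u^*(z^S+u)_x\big). \]
Hence $\|\psi\|_\infty\lesssim\delta$. In the expression $\kappa=z_1\partial_xz_2-z_2\partial_xz_1$, the terms containing $\psi_x$ cancel. Therefore $q$ and $f$ differ from those of $S$ by $O(\delta)$ in $L^2$, and $a$ differs by $O(\delta)$. Since $r=0$ for $S$, we get $\|r\|\lesssim\delta$.
\end{proof}

\section{Bloch oscillations}\label{sec:dyn}

The following result is proved in Appendix~\ref{app:cauchy}.

\begin{thm}[Global well-posedness]\label{th:cauchy}
Let $\e\in\R$ and $m_0\in\cH$ with $m_0-e_3\in\cS$. Then \eqref{LL} has a unique solution with $m(0)=m_0$ and $m-e_3\in C^1(\R,\cS)$.
\end{thm}

\subsection{Evolution equations}

Introduce the current $j=4\Im(q\bar s)=4\Im(\kappa\bar s)$ and the operator
\[ \cL=i\partial_t+\partial_{xx}+2|q|^2-1+\e x-2\e\lambda. \]

\begin{prop}\label{prop:eq}
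For a solution of \eqref{LL} in the above class, on any time interval,
\begin{gather}
n_t+j_x=0,\qquad \dot N=0,\qquad \dot P=\e N,\qquad \dot E=\e\int j,\label{laws}\\
\cL q=-\e s,\qquad \cL f=-\e\lambda f.\label{qf}
\end{gather}
\end{prop}

\begin{proof}
\emph{Step 1. Kinematic identities.} For $c\in\C$, let $\mathbf e(c)$ be the image of $cz^\perp$ by the differential of the Hopf map at $z$. At $z=(1,0)$, it equals $2(\Re c,\Im c,0)$. By $SU(2)$-equivariance, $|\mathbf e(c)|=2|c|$ and $m\wedge\mathbf e(c)=\mathbf e(ic)$ at every $z$. Moreover $e_3\cdot\mathbf e(c)=-4\Re(c\bar s)$, so the tangential part of $e_3$ is $\mathbf e(-s)$. Since the lift is horizontal, $\mathbf e(1)$ and $\mathbf e(i)$ are parallel along $x$, so the tangential part of $m_{xx}$ is $\mathbf e(\kappa_x)$.

Write $z_t=iAz+wz^\perp$, with $A$ real; both $A$ and $w$ vanish at $-\infty$. Then $s_t=2iAs+m_3w$. The relation $z_{xt}=z_{tx}$ gives $\kappa_t=w_x+2iA\kappa$ and $A_x=2\Im(w\bar\kappa)$. Thus, for any time-dependent magnetisation,
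\begin{equation}\label{compat}
q_t=w_x+m_3w+2iAq,\qquad A_x=2\Im(w\bar\kappa).
\end{equation}
Set
\begin{align*}
w_*&=i\big(\kappa_x-(m_3-\e x)s\big)=i(q_x-m_3q+\e xs),\\
A_*&=|\kappa|^2-|s|^2+\tfrac12\e xn-\e\lambda.
\end{align*}
From \eqref{kin} we get $(|s|^2)_x=m_3n_x/2$ and $n_x-m_3^2+2|\kappa|^2-2|s|^2=2|q|^2-1$. Hence
\begin{equation}\label{compat2}
\begin{gathered}
\partial_xw_*+m_3w_*+2iA_*q=i\big(q_{xx}+(2|q|^2-1+\e x-2\e\lambda)q+\e s\big),\\
\partial_xA_*=2\Im(w_*\bar\kappa).
\end{gathered}
\end{equation}

\step{Step 2. The equation for $q$, and \eqref{laws}.} Equation \eqref{LL} says that $w=w_*$. Then $A=A_*$, and \eqref{compat}--\eqref{compat2} give $\cL q=-\e s$. In particular, $\dot E=2\frac d{dt}\|q\|^2=4\e\Im\la q,s\ra=\e\int j$. Next,
\[ n_t=4\Re(w\bar s)=-4\Im(\kappa_x\bar s)=-j_x. \]
Finally $A(+\infty)=-\e N/2$, which gives $\dot P=\e N$.

\step{Step 3. The equation for $f$.} Since $\lambda_t=-j/2$, we have $f_t=(j/2+iA)f+wb$. We use the identities $f_{xx}=q_xb-|q|^2f-qb+f$, $nb=2\bar sf$ and $sb=|z_1|^2f$ to obtain
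\[ wb=i\big(f_{xx}+(|q|^2-1+2q\bar s+\e x|z_1|^2)f\big). \]
Now $2iq\bar s=2i\Re(q\bar s)-j/2$ and $A=|q|^2-2\Re(q\bar s)+\e x|z_2|^2-\e\lambda$. Adding up gives $\cL f=-\e\lambda f$.
\end{proof}

From now on $m$ is as in Theorem~\ref{th:main}, and $\zeta,\f,T,k,B$ depend on time through $P(t)$. By \eqref{zeta2}, $i\dot\zeta=\frac{\e N}2(\zeta-\zeta_*)$. So \eqref{qf} and $s=e^{2\lambda}\bar bf$ yield
\begin{equation}\label{req}
\cL r=\e MQ,\qquad M:=\lambda-\frac{e^{2\lambda}\bar b+\frac N2(\zeta-\zeta_*)}{1+\zeta}.
\end{equation}
The function $M$ is bounded and $\cL$ has a real potential. We set $d(t)=\e+\|r(t)\|$ and conclude that
\begin{equation}\label{slow}
|d(t)-d(t')|\lesssim\e|t-t'|.
\end{equation}

\subsection{Modulation and decomposition of the radiation}

Let
\[ H=B^*B=-\partial_{yy}+\eta^2-2\f^2, \]
and let $\Pi$ be the orthogonal projection on $\ker H=\C\f$. We write
\[ \tH=H+\Pi=\eta^2-\partial_{yy}+V,\qquad V=\Pi-2\f^2. \]
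The properties of these operators that we need are collected in Lemma~\ref{lem:H}.

For any $C^1$ functions $x_0,\gamma,\xi,\eta$ of time, the change of frame \eqref{frame} gives
\begin{equation}\label{Lframe}
\widetilde{\cL u}=i\tilde u_t-H\tilde u+i\beta\tilde u_y+(\nu y+U+\chi)\tilde u,
\end{equation}
where
\begin{gather*}
\beta=2\xi-\dot x_0,\qquad \nu=\e-\dot\xi,\qquad U=2|q|^2-2\f^2-2\e\lambda,\\
\chi=\e x_0-1+\eta^2-\xi^2+\xi\dot x_0-\dot\gamma.
\end{gather*}
Here $q$ and $\lambda$ are evaluated at $x_0+y$. For the parameters \eqref{zeta}, $|\nu|+|\dot\eta|\lesssim\e$.

\begin{lem}[Modulation]\label{lem:mod}
There is $c_1>0$ such that, on any time interval where $d\le c_1$, one can choose $C^1$ functions $x_0,\gamma$ for which \eqref{approx} holds and
\begin{equation}\label{modest}
|\beta|+|\chi|+\big\||q|^2-\f^2\big\|_1\lesssim d.
\end{equation}
\end{lem}

\begin{proof}
Let $(x_0',\gamma')$ be given by Lemma~\ref{lem:approx}. The function
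\[ x_0\mapsto\int\tanh(x-x_0)|Q|^2dx \]
is strictly decreasing. It is $O(\|r\|)$ at $x_0'$, since $\f$ is even, and its derivative stays away from $0$ on $[x_0'-1,x_0'+1]$. Its unique zero $x_0$ is thus $C^1$ in time, and $|x_0-x_0'|\lesssim\|r\|$. We then define $\gamma$ by $\la\tQ,\f\ra>0$. It is $C^1$, and $|\gamma-\gamma'|\lesssim\|r\|$ modulo $2\pi$. So \eqref{approx} still holds, and it gives the $L^1$ bound in \eqref{modest}.

By \eqref{qf}, $\partial_t|f|^2=-2\partial_x\Im(\bar ff_x)$. Differentiating $\int\tanh(x-x_0)|f|^2=0$, we find
\[ \beta\int\sech^2(y)|\tQ|^2=-2\int\sech^2(y)\Im\big(\overline{\tQ}\,\tQ_y\big)=O(d), \]
because $\f$ is real. Next, $|\cL Q|\lesssim\e|Q|$. We pair \eqref{Lframe} for $u=Q$ with $\f$ and take the real part. Since $H\f=0$ and $\Re\la i\tQ_t,\f\ra=\Im\la\tQ,\f_t\ra=O(\e)$, we obtain $\chi\la\tQ,\f\ra=O(d)$.
\end{proof}

We work on such a time interval until Section~\ref{sec:proof}. Let $M_0(y)$ be the function $M$ associated with the soliton \eqref{triple}. By \eqref{approx}, $\|M-M_0\|_\infty\lesssim d$. At $-\infty$ we have $(\lambda,b,k)=(0,1,1+\zeta)$, and at $+\infty$ we have $(\lambda,b,k)=(N/2,\bar a,1-\bar\zeta)$. Using \eqref{zeta2},
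\[ M_0k(-\infty)=-1-\tfrac N2(\zeta-\zeta_*),\qquad M_0k(+\infty)=-1-\tfrac N2(\bar\zeta-\zeta_*). \]
These limits are reached exponentially fast. Since $i\dot\zeta=\frac{\e N}2(\zeta-\zeta_*)$, it follows that
\begin{equation}\label{far}
\e M_0k=-\nu+i\dot\eta T+O(\e e^{-\eta|y|}).
\end{equation}
Moreover $M_0\not\equiv0$, because $|\zeta-\zeta_*|=1/\sinh(N/2)<2/N$.

For every magnetisation, $q\bar f=-\bar b_x$ and $s\bar f=\lambda_x\bar b$. Therefore
\[ \la\lambda q-s,f\ra=-\int(\lambda\bar b)_x=-\frac{Na}2=\frac N2(\zeta-\zeta_*)\|f\|^2. \]
For a soliton, $q=Q$ and this identity says that $\la M_0\f,\f\ra=0$. We may thus define the \emph{corrector}
\[ \rho=-\tH^{-1}(M_0\f),\qquad\text{which satisfies}\quad H\rho=-M_0\f,\quad\la\rho,\f\ra=0. \]
By Lemma~\ref{lem:H}, $\rho\in\cS$ and $|\rho|+|\rho_y|+|\partial_P\rho|\lesssim e^{-\eta|y|/2}$. We set
\[ v=\tilde r-\e\rho,\qquad g=\tH^{-1}v,\qquad \omega=B^*g=-g_y+\eta Tg. \]
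Then $\e+\|v\|\approx d$. Since $\la\tilde r,\tQ\ra=0$, we have
\begin{equation}\label{orth}
|\la v,\f\ra|=|\la\tilde r,\f-\tQ\ra|\lesssim d^2.
\end{equation}
We denote by $\cE$ any sum of a function which is $O(d)$ in $L^1$ and a function which is $O(d^2)$ in $L^2$.

\begin{prop}[Equation of the radiation]\label{prop:v}
There holds
\begin{equation}\label{veq}
v_t=-iHv-\beta v_y+i(\nu y+U+\chi)v+(i\nu+\dot\eta T)\omega+\e\cE.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{modest}, the right-hand side of \eqref{Lframe} with $\tilde u=\rho$ equals $M_0\f+\cE$. By \eqref{req}, the same expression with $\tilde u=v$ therefore equals
\[ \e(M\tQ-M_0\f)+\e\cE=\e M_0(\tQ-\f)+\e\cE. \]
We claim that $\tQ-\f=k\omega+\cE$. Since $\|\omega\|_\infty\lesssim\|g\|_{H^2}\lesssim d$, this claim and \eqref{far} give \eqref{veq}.

As $BB^*=\eta^2-\partial_{yy}$, we have $B\omega=v-Vg=\tilde r+\cE$. Hence
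\[ B(k\omega)=kB\omega-\f^2\omega=k\tilde r+\cE. \]
On the other hand, \eqref{BQ} and \eqref{approx} give $B(\tQ-\f)=k\tilde r+\cE$. The function $\tQ-\f-k\omega$ is $O(d)$ at $y=0$, so the claim follows from \eqref{Binv}.
\end{proof}

\subsection{An adiabatic invariant}

Let $p=-i\partial_y$ and define
\[ \cA_0=\la\tH g,g\ra,\qquad \cA_1=\la pBg,Bg\ra. \]
Heuristically, these are the number of radiated magnons and their momentum. By Lemma~\ref{lem:H},
\begin{equation}\label{Aequiv}
\cA_0\approx\|g\|_{H^1}^2\lesssim\|v\|^2,\qquad |\cA_1|\lesssim\cA_0^{1/2}\|v\|.
\end{equation}

\begin{prop}\label{prop:A}
Let $\mathcal R=d\|v\|_\infty^2+\e d\|v\|_\infty+\e d^3$. Then
\begin{gather}
\Big|\frac d{dt}\|v\|^2\Big|\lesssim\e d\,\cA_0^{1/2}+\e d\|v\|_\infty+\e d^3,\label{dv}\\
|\dot\cA_0|+|\dot\cA_1-\nu\cA_0|\lesssim\mathcal R.\label{dA}
\end{gather}
\end{prop}

\begin{proof}
The first three terms in \eqref{veq} are skew-adjoint in $v$, and $\|\omega\|\lesssim\cA_0^{1/2}$. This proves \eqref{dv}.

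\step{Step 1. A formula for the derivatives.} Write $\cA_\sigma=\la J_\sigma g,g\ra$ for $\sigma\in\{0,1\}$, with $J_0=\tH$ and $J_1=B^*pB$. Both operators are symmetric. They commute with $H$ and $\Pi$, because $BB^*$ has constant coefficients and $B\f=0$. With $h_\sigma=\tH^{-1}J_\sigma g$, we have
\begin{equation}\label{dAformula}
\dot\cA_\sigma=2\Re\la v_t,h_\sigma\ra+\la\dot J_\sigma g,g\ra-2\Re\la\dot{\tH}g,h_\sigma\ra.
\end{equation}
Since $\partial_yB=B\partial_y+\f^2$, we have $J_1=Hp-iB^*\f^2$. Therefore
\[ h_\sigma=p^\sigma g+\ell_\sigma,\qquad \ell_0=0,\qquad \ell_1=i\tH^{-1}\big(\Pi g_y-B^*(\f^2g)\big). \]
Lemma~\ref{lem:H} gives
\[ \|g\|_{W^{1,\infty}}\lesssim\|v\|_\infty,\qquad |\ell_1|+|\partial_y\ell_1|\lesssim e^{-\eta|y|/2}\|v\|_\infty,\qquad \|h_\sigma\|\lesssim d. \]

We write $\equiv$ for equality up to $O(\mathcal R)$. The following rule is used repeatedly. The integral of a product of two factors among $v,g,g_y$, against a coefficient which is $O(d)$ in $L^1$, is $\equiv0$. By this rule, in the terms of \eqref{veq} containing $\beta$, $\nu$, $\dot\eta$ or $U$, we may replace $h_\sigma$ by $p^\sigma g$ and then $v$ by $(\eta^2+p^2)g$. In the term $\beta\la v_y,\ell_1\ra$, we first integrate by parts.

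\step{Step 2. Terms that do not contribute.} The terms $-iHv$ and $i\chi v$ contribute exactly zero to $\Re\la v_t,h_\sigma\ra$, because $h_\sigma$ is the image of $v$ by a symmetric operator commuting with $H$. The term $-\beta v_y$ contributes $\equiv0$, because $\la ip(\eta^2+p^2)g,p^\sigma g\ra$ is purely imaginary. The part $2|q|^2-2\f^2$ of $U$ contributes $\equiv0$ by \eqref{modest}. Finally $\e\la\cE,h_\sigma\ra\equiv0$.

\step{Step 3. Terms in $\nu$ and $\lambda$.} Let $W=\nu y-2\e\lambda$, so that $W_y=\nu-\e n$ with $\|n\|_1=N$. Integrating by parts,
\begin{align*}
2\Re\la iW(\eta^2g-g_{yy}),g\ra&=-2\Re\la W_y\,pg,g\ra\equiv-2\nu\la pg,g\ra,\\
2\Re\la iW(\eta^2g-g_{yy}),pg\ra&=\int W_y\big(\eta^2|g|^2-|g_y|^2\big)\equiv\nu\big(\eta^2\|g\|^2-\|g_y\|^2\big).
\end{align*}
Since $i\omega=pg+i\eta Tg$, we also have
\begin{align*}
2\Re\la i\nu\omega,g\ra&=2\nu\la pg,g\ra,\\
2\Re\la i\nu\omega,pg\ra&=2\nu\|g_y\|^2+\nu\eta\int T_y|g|^2\equiv2\nu\|g_y\|^2.
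\end{align*}
The total is $\equiv0$ for $\sigma=0$. For $\sigma=1$, it is $\equiv\nu(\eta^2\|g\|^2+\|g_y\|^2)\equiv\nu\cA_0$.

\step{Step 4. Terms in $\dot\eta$.} We have $T\omega=-Tg_y+\eta T^2g$, where $2\Re\la-Tg_y,g\ra=\int T_y|g|^2$ and $\Re\la Tg_y,pg\ra=0$. As $T_y$ and $1-T^2$ are integrable,
\[ 2\Re\la\dot\eta T\omega,p^\sigma g\ra\equiv2\eta\dot\eta\la p^\sigma g,g\ra. \]
The operator $J_\sigma-p^\sigma(\eta^2+p^2)$ is either $V$ or a first order operator with exponentially decaying coefficients. So the last two terms of \eqref{dAformula} are
\[ \equiv2\eta\dot\eta\la p^\sigma g,g\ra-4\eta\dot\eta\la p^\sigma g,g\ra. \]
These contributions cancel, and \eqref{dA} follows.
\end{proof}

\subsection{Dispersion of the radiation}

The next estimate shows that $\|v\|_\infty$ is, on average, much smaller than $d$.

\begin{lem}\label{lem:disp}
There is $c_2>0$ with the following property. Let $[t_0,t_1]$ have length at most $L$, where $L\ge1$, and let $\Lambda\le c_1$ be an upper bound for $d$ on it. If $\Lambda L^{3/2}+\e L^{5/2}\le c_2$, then
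\[ \|v\|_{L^4([t_0,t_1],L^\infty)}\lesssim\Lambda. \]
\end{lem}

\begin{proof}
We pass to a freely falling frame, as in \cite{AH}. In \eqref{frame}--\eqref{Lframe}, freeze $\eta$ at its value $\eta(t_0)$, and replace $(\xi,x_0,\gamma)$ by
\[ \xi_1(t)=\xi(t_0)+\e(t-t_0),\qquad x_1(t)=x_0(t_0)+2\int_{t_0}^t\xi_1, \]
and a phase $\gamma_1$ chosen so that $\chi=0$. In this frame we also have $\beta=\nu=0$. Let $u$ be the function $e^{i(\xi y+\gamma)}v$ written in the new frame, so that $|u|$ is a translate of $|v|$. Denote by $H_0,\f_0$ the values of $H,\f$ at $t_0$. By \eqref{veq},
\[ iu_t-H_0u=-2(|q|^2-\f_0^2)u+2\e\lambda u+\e(G_1+G_2),\qquad \|G_1\|_1+\|G_2\|\lesssim\Lambda. \]
Let $\varpi=\Lambda L+\e L^2$. By \eqref{modest}, on $[t_0,t_1]$,
\[ |x_1-x_0|+|\xi_1-\xi|+|\eta-\eta(t_0)|\lesssim\varpi. \]
Together with \eqref{modest} and \eqref{orth}, this gives
\[ \big\||q|^2-\f_0^2\big\|_1\lesssim\varpi,\qquad |\la u,\f_0\ra|\lesssim\varpi\Lambda. \]
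We apply \eqref{strich}, placing the first term and $G_1$ in $L^{4/3}L^1$, and the other two terms in $L^1L^2$. With H\"older's inequality in time, we get
\[ \|u\|_{L^4L^\infty}\lesssim\Lambda+L^{1/2}\varpi\|u\|_{L^4L^\infty}+\e L\Lambda+L^{1/4}\varpi\Lambda. \]
Since $\e L\le L^{1/2}\varpi\le c_2$, the conclusion follows for $c_2$ small.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}\label{sec:proof}

We decrease $c_1$ so that $2c_1\le c_2$, and we set $\Lambda(t)=\sup_{[0,t]}d$. By Lemma~\ref{lem:id}, $d(0)\le\delta+\e$.

\step{Step 1. Exponential bound.} Suppose that $d\le c_1$ on an interval $[t_0,t_1]$ of length at most $1$. By \eqref{slow}, $d\lesssim d(t_0)$ there. Lemma~\ref{lem:disp} with $L=1$, together with \eqref{Aequiv} and \eqref{dv}, gives
\[ \e^2+\|v(t_1)\|^2\le(1+C\e)\big(\e^2+\|v(t_0)\|^2\big). \]
We iterate this inequality and use a continuity argument. For a suitable $C$,
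\begin{equation}\label{exp}
\Lambda(t)\le C(\delta+\e)e^{C\e t}\quad\text{as long as the right-hand side is less than }c_1.
\end{equation}
By Lemmas~\ref{lem:approx} and~\ref{lem:mod}, this proves \eqref{main1} in case (i).

\step{Step 2. Linear bound.} Assume that $\delta\le\e^{14/15}$. For $\e t\le1$, \eqref{exp} gives $\Lambda(t)\lesssim\delta+\e\ll\e^{9/10}$. Let now $K:=\e t\in[1,c_0\e^{-1/30}]$, and make the bootstrap assumption
\[ \Lambda:=\Lambda(t)\le\e^{9/10}. \]
Lemma~\ref{lem:disp} applies with $L$ equal to a small fixed multiple of $\e^{-2/5}$. We cut $[0,t]$ into $O(t/L)$ intervals of length at most $L$. H\"older's inequality on each of them gives
\[ \int_0^t\|v\|_\infty\lesssim t\,\e^{1/10}\Lambda,\qquad \int_0^t\|v\|_\infty^2\lesssim t\,\e^{1/5}\Lambda^2. \]
Consequently,
\begin{equation}\label{intR}
\int_0^t\mathcal R\lesssim K\Lambda^2\big(\e^{-4/5}\Lambda+\e^{1/10}+\Lambda\big)\lesssim K\e^{1/10}\Lambda^2.
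\end{equation}
By \eqref{dA}, $\cA_0\lesssim(\delta+\e)^2+K\e^{1/10}\Lambda^2$ on $[0,t]$. Inserting this in \eqref{dv}, we obtain
\[ \Lambda^2\lesssim(\delta+\e)^2+K(\delta+\e)\Lambda+(K^3\e^{1/10})^{1/2}\Lambda^2+K\e^{1/10}\Lambda^2. \]
As $K^3\e^{1/10}\le c_0^3$, the last two terms can be absorbed when $c_0$ is small. Hence
\begin{equation}\label{lin}
\Lambda(t)\lesssim K(\delta+\e)\le2c_0\e^{9/10}.
\end{equation}
For $c_0$ small, this improves the bootstrap assumption. So \eqref{lin} holds on the whole time interval, which proves \eqref{main1} in case (ii).

\step{Step 3. Position of the centre.} Recall that $X=x_0+N/(4\eta)$, so that $|\dot X|\lesssim1$. Let $\psi$ be a smooth odd function with $0\le\psi'\le1$, such that $\psi'=1$ on $[-1/\e,1/\e]$ and $\psi'=0$ outside $[-2/\e,2/\e]$. Put
\[ Y(t)=\int\psi(x-X(t))\,n(t,x)\,dx. \]
Let $S=R_\theta S_{N,P(t)}(\cdot-X)$. By \eqref{soliton}, $1-S_3$ is even about $X$. Moreover $S-e_3$ and $S_x$ decay exponentially away from $X$. Since
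\[ n=1-S_3+(S-e_3)\cdot(m-S)+\tfrac12|m-S|^2, \]
we get $|Y|\lesssim d+d^2/\e\lesssim d^2/\e$. By \eqref{laws},
\[ \dot Y=\int\psi'(x-X)(j-\dot Xn)=\frac{\dot E}\e-N\dot X-\int\big(1-\psi'(x-X)\big)(j-\dot Xn). \]
We have $|j|+n\lesssim|m_x|^2+|m-e_3|^2$, and the last integrand is supported in $\{|x-X|\ge1/\e\}$. So the last integral is $O(d^2)$. Integrating in time and using $E=4\eta+2\|r\|^2$, we find
\[ X(t)-X(0)=\frac{4\eta(t)-4\eta(0)}{\e N}+O\big(\e^{-1}(1+\e t)\Lambda(t)^2\big). \]
The first term is $X_*(t)$. This proves \eqref{main2} in both cases.

\step{Step 4. Optimality.} If $m_0$ is a soliton, then $v(0)=-\e\rho$. As $M_0\not\equiv0$ for all $(N,P)$, compactness gives $\cA_0(0)\approx\e^2$. We also have $|\cA_1(0)|\lesssim\e^2$. Let $K=\e t\in[1,c_0\e^{-1/30}]$. By \eqref{intR} and \eqref{lin}, $\int_0^t\mathcal R\lesssim c_0^3\e^2$. Hence $\cA_0=\cA_0(0)+O(c_0^3\e^2)$ on $[0,t]$. Since $|\nu|\lesssim\e$ and $\int_0^t\nu=K+O(1)$, \eqref{dA} yields
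\[ \cA_1(t)=K\cA_0(0)+O(\e^2)+O(c_0^3K\e^2). \]
For $c_0$ small and $K$ large, we get $\cA_1(t)\gtrsim K\e^2$. By \eqref{Aequiv}, $\|v(t)\|\gtrsim K\e$. Thus $\|r(t)\|\gtrsim K\e$ for $K$ large. Lemma~\ref{lem:id} and \eqref{upper} now give (iii). \qed

\appendix

\section{The P\"oschl-Teller operator}

\begin{lem}\label{lem:H}
The following statements hold uniformly for $\eta$ in compact subsets of $(0,\infty)$.
\begin{enumerate}
\item[(a)] We have $\la\tH g,g\ra\approx\|g\|_{H^1}^2$, and $\tH$ is an isomorphism from $H^2$ to $L^2$.
\item[(b)] Let $h\in\cS$ and $g=\tH^{-1}h$. Then $g\in\cS$ and $\|g\|_{W^{1,\infty}}\lesssim\|h\|_\infty$. If $|h|\le e^{-\eta|y|/2}$, then $|g|+|g_y|\lesssim e^{-\eta|y|/2}$.
\item[(c)] For fixed $\eta$, if $iu_t-Hu=h_1+h_2$ on $[t_0,t_1]$, then
\begin{equation}\label{strich}
\|(1-\Pi)u\|_{L^4L^\infty}\lesssim\|u(t_0)\|+\|h_1\|_{L^{4/3}L^1}+\|h_2\|_{L^1L^2}.
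\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
The operators $H=B^*B$ and $BB^*=\eta^2-\partial_{yy}$ are unitarily equivalent on the orthogonal complements of their kernels. So $\tH\ge\min(1,\eta^2)$, and $1-\Pi$ is the projection on the absolutely continuous subspace of $H$. As $V$ is bounded, (a) follows.

For (b), we use the formula
\[ g=(2\eta)^{-1}e^{-\eta|\cdot|}*(h-Vg). \]
By (a), $\|g\|_{H^1}\lesssim\|h\|_1$, so that $|Vg|\lesssim e^{-\eta|y|}\|h\|_1$. The formula then gives the pointwise bound, shows inductively that $g\in\cS$, and shows that $\tH^{-1}$ is bounded on $L^1$. By duality $\tH^{-1}$ is bounded on $L^\infty$, and the formula also controls $\|g_y\|_\infty$.

For (c), we recall \cite[Theorem 1]{GS}. If $\mathcal V$ is real and $\int(1+|y|)^2|\mathcal V|<\infty$, then the absolutely continuous part of $e^{it(-\partial_{yy}+\mathcal V)}$ maps $L^1(\R)$ to $L^\infty(\R)$ with norm $O(|t|^{-1/2})$, whether or not zero is a resonance. We take $\mathcal V=-2\f^2$; the constant is independent of $\eta$ by scaling. This decay and the $L^2$ bound imply the Strichartz estimates for the admissible pairs $(4,\infty)$ and $(\infty,2)$, by \cite[Theorem 1.2]{KT}.
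\end{proof}

\section{The Cauchy problem. Proof of Theorem \ref{th:cauchy}}\label{app:cauchy}

\noindent\emph{Step 1. The map $q\mapsto(b,f)$.} For $q\in L^2$, consider the Volterra system
\[ f(x)=\int_{-\infty}^xe^{x'-x}(qb)(x')\,dx',\qquad b(x)=1-\int_{-\infty}^x\bar qf. \]
We cut $\R$ into finitely many intervals on which $\|q\|_{L^2}\le1/4$, and apply the contraction principle on each in turn. This gives a unique solution $(b,f)\in L^\infty\times H^1$, which is Lipschitz in $q$ on bounded subsets of $L^2$. It satisfies $|b|^2+|f|^2=1-2\int_{-\infty}^x|f|^2$, and in particular $|f|\le(e^{-x}\mathbf 1_{x>0})*|q|$.

On the open set where $\bar a:=b(+\infty)\neq0$, the functions
\[ \lambda=-\tfrac12\log(|b|^2+|f|^2),\qquad s=e^{2\lambda}\bar bf \]
are thus determined by $q$. For an integer $l\ge1$, let $\Sigma^l=\{q\in H^l:|x|^lq\in L^2\}$. Differentiating \eqref{ZS}, we see that $q\mapsto(\lambda q,s)$ is Lipschitz in $\Sigma^l$ on bounded sets where $|a|$ is bounded below. We also get
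\[ \|\lambda q\|_{\Sigma^l}+\|s\|_{\Sigma^l}\le C_l\|q\|_{\Sigma^l}, \]
where $C_l$ depends only on $|a|^{-1}$ and $\|q\|_{H^{l-1}}$.

\step{Step 2. Local solutions.} By the change of frame used in Lemma~\ref{lem:disp}, the group $e^{it(\partial_{xx}+\e x)}$ acts on $\Sigma^l$ and satisfies the free Strichartz estimates. So the closed equation $\cL q=-\e s$ has a unique local solution in $\Sigma^1$. By Gronwall's lemma and induction on $l$, all the norms $\Sigma^l$ stay bounded on bounded time intervals, as long as $\|q\|$, $|a|^{-1}$ and $\int\|q\|_\infty^2dt$ do. In particular $q\in C^1_t\cS$. Since $q$ determines $m$, Proposition~\ref{prop:eq} gives uniqueness for \eqref{LL}.

\step{Step 3. Reconstruction.} Let $m$ be the map associated with $q$ as in Section~\ref{sec:lift}. Then \eqref{compat} and \eqref{compat2} hold. As $\cL q=-\e s$, the differences $\hat w=w-w_*$ and $\hat A=A-A_*$ satisfy
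\[ \hat w_x+\hat w=n\hat w-2i\hat Aq,\qquad \hat A_x=2\Im(\hat w\bar\kappa), \]
and they vanish at $-\infty$. The function $F(x)=\sup_{(-\infty,x]}(|\hat w|+|\hat A|)$ therefore obeys
\[ F(x)\le\int_{-\infty}^x(n+2|q|+2|\kappa|)F. \]
So $F=0$, and $m$ solves \eqref{LL}.

\step{Step 4. Global existence.} By \eqref{laws}, $|a|=e^{-N/2}$ is constant. Moreover $\|s\|^2\le N/2$, so $\|q\|$ grows at most linearly in time. On an interval of length $\tau\le1$ inside a bounded range of times, the Strichartz estimates give
\[ \|q\|_{L^4L^\infty}\le C+C\tau^{1/2}\|q\|_{L^4L^\infty}^2, \]
with $C$ independent of the interval. Taking $\tau$ small and using continuity, we bound $\int\|q\|_\infty^2dt$ on that range. By Step 2, the solution is global. \qed

\end{document}
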